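\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theor}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\dt}{\mathrm{dt}}
\newcommand{\dl}{\mathrm{dt}_{\mathrm{lin}}}

\begin{document}

\title{On the failure of generic linear projections to compute
Zariski's dimensionality type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zariski's dimensionality type of a hypersurface germ is defined through the
discriminants of successive generic formal projections. We show that generic
linear projections cannot be used instead: in each ambient dimension at least
$6$ we construct an algebraic germ for which they give a different number.
This number is not even an analytic invariant. The method also gives a
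bi-Lipschitz trivial family of threefolds which is not Zariski equisingular,
and two quasi-ordinary germs with the same characteristic monomials and
different dimensionality types.
\end{abstract}

{\small 2020 \textit{Mathematics Subject Classification.} Primary 32S15;
Secondary 14B05.}

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\section{Introduction}

In this paper we answer negatively the question whether Zariski's theory of
equisingularity may be built with linear projections.

A family of plane curve germs is equisingular exactly when the reduced
discriminant of a generic projection of its total space is smooth. Zariski
\cite{Z 79} iterated this criterion. Given a reduced hypersurface germ $V$,
project it to a smooth space of the same dimension, take the reduced
discriminant, and start again. The number of steps needed to reach a smooth
hypersurface is the \textit{dimensionality type} $\dt(V)$. Its level sets
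form the canonical equisingular stratification of $V$.

There are two natural ways of choosing the projections:

1) Take formal power series with independent variables as coefficients. This
is Zariski's choice, and it makes $\dt(V)$ independent of the coordinates.

2) Take generic \textit{linear} maps. We denote by $\dl(V)$ the number
obtained in this way. It is the one which can be computed in practice.

The problem is to know whether $\dl(V)=\dt(V)$. Polynomial projections of
sufficiently high degree are enough, by Zariski \cite{Z 79} and Hironaka
\cite{H 79}. A single well-chosen projection is not, by the examples of
Brian\c{c}on and Speder \cite{BS 75} and of Luengo \cite{Lu 85}, the latter
concerning a transversal projection. Brian\c{c}on and Henry \cite{BH 80}
proved that generic linear projections suffice for families of isolated
surface singularities. Parusi\'nski and P\u{a}unescu \cite{PP 24} extended
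this to all the singularities of dimensionality type $2$, and left the
problem open for higher types. See also their recent work on surfaces
\cite{PP 26} and the surveys \cite{L 00}, \cite{P 21}.
\medskip

Our method resembles Popescu-Pampu's proof \cite{Po 03} of the analytic
invariance of the characteristic exponents of a quasi-ordinary hypersurface.
There, exponents defined by a projection are identified with the
\textit{dominating exponents} of functions pulled back to a smooth source,
along a divisor which owes nothing to the projection. We do the same for a
contact exponent between two sheets of an iterated discriminant. The smooth
source is a chart of the blow-up of a line, and the function is the
difference of two \textit{slopes}, attached to four neighbouring branches of
the singular locus. Its dominating exponent along the exceptional divisor
determines the contact exponent, for formal and for linear projections alike
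(section \ref{grid}).

We then construct a hypersurface whose discriminant carries such branches.
The two slopes agree in it because the fibres of a linear projection are
straight lines. A change of coordinates which bends these lines separates
the slopes. If the change depends on a parameter, the exponent jumps in a
family which is analytically trivial.

Our main theorem is:
\medskip

\noindent\textbf{Theorem \ref{main}} \textit{For every $N\geq 6$ there is an
algebraic hypersurface germ $V\subset(\C^{N},0)$ with $\dt(V)=N-2$ and
$\dl(V)=N-1$. For $N=6$, one may choose $V$ with a line as singular locus.}
\medskip

We deduce from its proof:
\medskip

\noindent\textbf{Corollary \ref{notinv}} \textit{The number $\dl(V)$ is not
an analytic invariant of $V$.}
\medskip

Neumann and Pichon \cite{NP 12} showed that, for families of normal surface
singularities in $\C^{3}$, Zariski equisingularity is equivalent to
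bi-Lipschitz triviality. Theorem \ref{lip} shows that this equivalence fails
for non-normal threefolds. Theorem \ref{qo} shows that the characteristic
monomials of a reducible quasi-ordinary germ do not determine its
dimensionality type.

The problem is already settled by theorem \ref{simple}, which uses only the
sections preceding it. Sections \ref{results}--\ref{pfcompl} contain the
refinements. The last section says what is left open.

\section{The successive discriminants of a germ} \label{basdef}

In this section we fix the definitions and recall the only result on
equisingularity which will be used.

Let $K$ be an algebraically closed field of uncountable transcendence degree
over $\C$. Germs and maps are formal and defined over $K$. If $A$ is a ring
of formal power series over $K$, we denote by $A^{*}$ its group of units. An
\textit{$A$-point} of $(K^{N},0)$ is an $N$-tuple of elements of the maximal
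ideal of $A$. It is a \textit{singular point} of the reduced hypersurface
$Y=\{F=0\}$ if $F$ and all its partial derivatives vanish at it.

A \textit{projection} is a map $\pi:(K^{N},0)\rightarrow(K^{N-1},0)$ of rank
$N-1$. Its \textit{direction} is the kernel of its differential at $0$.
Suppose that $\pi$ is finite on $Y$. In suitable coordinates, $\pi$ forgets
the last variable $h$ and $F$ is a Weierstrass polynomial in $h$. We denote
by $\Delta_{\pi}(Y)$ the \textit{reduced} hypersurface defined by the
discriminant of $F$. As the discriminant belongs to the ideal
$(F,\partial F/\partial h)$, we have:
\begin{equation} \label{crit}
  F(q)=\frac{\partial F}{\partial h}(q)=0 \;\Longrightarrow\;
  \pi(q)\in\Delta_{\pi}(Y).
\end{equation}
In particular, $\pi$ sends the singular points of $Y$ into
$\Delta_{\pi}(Y)$. Note also that $Y\subset Y'$ implies
$\Delta_{\pi}(Y)\subset\Delta_{\pi}(Y')$.

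Given successive projections $\pi_{1},\pi_{2},\ldots$, put
$\Delta_{0}(Y):=Y$ and $\Delta_{j}(Y):=\Delta_{\pi_{j}}(\Delta_{j-1}(Y))$.
The sequence is \textit{generic} if all the coefficients of its series are
algebraically independent over a field of definition of $Y$. It is
\textit{generic linear} if it consists of linear maps with algebraically
independent coefficients. In both cases each direction is \textit{general}:
it avoids any proper algebraic subset determined by $Y$ and by the preceding
projections.

\begin{defin} \label{defdt}
The \textbf{dimensionality type} $\dt(Y)$ is the smallest $j$ such that
$\Delta_{j}(Y)$ is smooth, for a generic sequence of projections. The
\textbf{linear dimensionality type} $\dl(Y)$ is defined in the same way with
a generic linear sequence.
\end{defin}

The discriminant of a smooth germ in a general direction is empty. So both
numbers are at most $N-1$, and each of them equals $N-1$ exactly when the
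corresponding plane curve $\Delta_{N-2}(Y)$ is singular.

The following theorem is due to Zariski \cite{Z 79} and Hironaka
\cite{H 79} (see also \cite{L 00}, \cite{P 21}).

\begin{theor} \label{ZH}
The dimensionality type depends only on the isomorphism class of the formal
germ. If $V$ is a reduced complex algebraic hypersurface, its points of
dimensionality type $j$ form a locally closed smooth subvariety, which is
empty or of pure codimension $j$ in $V$.
\end{theor}

The germs of a cylinder at the points of one of its generating lines are all
isomorphic. Therefore:

\begin{corollary} \label{cyl}
If $V_{0}\subset\C^{N-1}$ is a reduced algebraic hypersurface and the germ
$V$ is isomorphic to $(V_{0}\times\C,0)$, then $\dt(V)\leq N-2$.
\end{corollary}

\section{Computations in a chart of a blow-up} \label{chart}

In this section we prove two elementary lemmas. The first one recognizes
singular points after a modification of the ambient space.

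\begin{lemm} \label{two}
Let $Y=\{F=0\}\subset(K^{N},0)$ be reduced and let
$\beta:(K^{N},0)\rightarrow(K^{N},0)$ be a map. Suppose that $F\circ\beta$
is divisible by a product $pp'$. If $p$ and $p'$ vanish at a point $q$ at
which the Jacobian determinant of $\beta$ is non-zero, then $\beta(q)$ is a
singular point of $Y$.
\end{lemm}

\textbf{Proof:} The series $F\circ\beta$ and its partial derivatives vanish
at $q$. Apply the chain rule and Cramer's rule in the integral domain in
which $q$ has its coordinates. \hfill $\Box$
\medskip

For $\kappa\in K$, consider the chart of the blow-up of the line
$\{\theta=z=0\}$ of $K^{3}$ given by:
\begin{equation} \label{blow}
  R:=K[[\theta,\zeta,t]],\qquad z=\theta(\kappa+\zeta).
\end{equation}
Its exceptional divisor is $\{\theta=0\}$. The dominating exponent of an
element of $R$ with respect to this divisor, in the sense of \cite{Po 03},
is its order in $\theta$. The second lemma says how much of a function
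survives a small change of parametrization.

\begin{lemm} \label{repar}
Let $(\theta',z',t')\in R^{3}$ be congruent to $(\theta,z,t)$ modulo
$\theta^{3}$. There is an automorphism $\omega$ of $R$ which sends
$(\theta',z',t')$ to $(\theta,z,t)$ and satisfies
$\omega(a)\equiv a \bmod \theta^{5}$ for all $a\in\theta^{3}R$.
\end{lemm}

\textbf{Proof:} We have $\theta'/\theta\equiv 1$ and
$\zeta':=z'/\theta'-\kappa\equiv\zeta$ modulo $\theta^{2}$. So the
substitution $(\theta,\zeta,t)\mapsto(\theta',\zeta',t')$ is an automorphism
of $R$. It preserves the ideal $\theta R$ and changes each element of
$\theta^{3}R$ by an element of $\theta^{5}R$. Take for $\omega$ its inverse.
\hfill $\Box$

\section{The slopes of a grid} \label{grid}

In this section we describe a configuration of singular points which forces
the dimensionality type to be maximal. Let $Y$ be a reduced hypersurface
germ in $(K^{5},0)$, with coordinates $(\xi,\eta,\theta,z,t)$. We keep the
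notation (\ref{blow}).

\begin{defin} \label{defgrid}
A \textbf{grid} on $Y$ at $\kappa$ is a quadruple
$a_{1},a_{2},b_{1},b_{2}\in\theta^{3}R^{*}$ with the following property. For
each of the four pairs
$$(a_{1},0),\quad (a_{2},0),\quad (0,b_{1}),\quad (0,b_{2}),$$
there is a singular $R$-point $(\xi,\eta,\theta,\theta(\kappa+\zeta),t)$ of
$Y$ such that $(\xi,\eta)$ is congruent to this pair modulo $\theta^{5}$.

The \textbf{slopes} of the grid are the units $\sigma_{i}:=a_{i}/b_{i}$. The
grid \textbf{degenerates} if
$(\partial\sigma_{1}/\partial\zeta)(0)\neq 0$ and if, for some
$k\in\{0,1\}$ and some $u\in R^{*}$:
\begin{equation} \label{degen}
  \sigma_{1}-\sigma_{2}\equiv\theta^{k}\,t\,u \mod \theta^{k+1}.
\end{equation}
\end{defin}

Condition (\ref{degen}) says that $\sigma_{1}-\sigma_{2}$ has dominating
exponent $k$, with a leading coefficient which vanishes simply at $t=0$.

\begin{prop} \label{key}
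Let $\pi_{1}$ be a projection which is finite on $Y$ and whose direction
$v$ satisfies $v_{\eta}\neq0$. Suppose that $Y$ carries a degenerating grid
with $\sigma_{1}(0)=-v_{\xi}/v_{\eta}$. Then, for all projections
$\pi_{2},\pi_{3}$ with general directions, the plane curve $\Delta_{3}(Y)$
is singular.
\end{prop}

\textbf{Proof:} We follow the four points of the grid through the three
projections.
\medskip

\textbf{1) The first projection.} It restricts to an isomorphism on
$\{\eta=0\}$. Choose coordinates $(\xi,\theta,z,t)$ on the target which make
this restriction the identity. Then $\pi_{1}$ changes $\theta,z,t$ by
multiples of $\eta$, and its first component is $\xi-\eta\tilde{c}$, for a
series $\tilde{c}$ with $\tilde{c}(0)=v_{\xi}/v_{\eta}$. Put
$c:=\tilde{c}(0,0,\theta,\theta(\kappa+\zeta),t)\in R$. Note that $\theta$
divides $\partial c/\partial\zeta$.

By (\ref{crit}) and lemma \ref{repar}, the hypersurface $\Delta_{1}(Y)$
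contains, for $i=1,2$, two $R$-points $(g_{i},\theta,z,t)$ and
$(g'_{i},\theta,z,t)$ with:
$$g_{i}\equiv a_{i},\qquad g'_{i}\equiv-c\,b_{i} \mod \theta^{5}.$$
So $E_{i}:=(g_{i}-g'_{i})/b_{i}$ belongs to $R$, and
$E_{i}\equiv\sigma_{i}+c \bmod \theta^{2}$. By the hypotheses, $E_{i}(0)=0$
and $(\partial E_{i}/\partial\zeta)(0)\neq0$ for both values of $i$. Hence
$E_{i}$ is the product of a unit and of $\zeta-\zeta_{i}(\theta,t)$, with
$\zeta_{i}(0,0)=0$. Evaluating
$E_{1}-E_{2}\equiv\sigma_{1}-\sigma_{2} \bmod \theta^{2}$ at
$\zeta=\zeta_{1}$ and using (\ref{degen}), we get:
\begin{equation} \label{zetas}
  \zeta_{1}-\zeta_{2}\equiv\theta^{k}\,t\,u' \mod \theta^{k+1},
  \qquad u'\in K[[\theta,t]]^{*}.
\end{equation}

The pull-back of the equation of $\Delta_{1}(Y)$ to $R[[\xi]]$ is divisible
by the two distinct prime elements $\xi-g_{i}$ and $\xi-g'_{i}$. The
Jacobian of the chart is $\theta$. By lemma \ref{two}, the two
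$K[[\theta,t]]$-points
$$C_{i}:=\bigl(g_{i}(\theta,\zeta_{i},t),\;\theta,\;
  \theta(\kappa+\zeta_{i}),\;t\bigr)$$
are singular points of $\Delta_{1}(Y)$. Their first coordinates are
divisible by $\theta^{3}$.
\medskip

\textbf{2) The second projection.} Its direction is not tangent to
$\{\xi=0\}$, so we may suppose that it is the identity on this hypersurface.
It then changes the last three coordinates of $C_{i}$ by multiples of
$\theta^{3}$. After reparametrizing $C_{i}$ by an automorphism of
$K[[\theta,t]]$ congruent to the identity modulo $\theta^{3}$, we see that
$\Delta_{2}(Y)\subset(K^{3},0)$ contains two smooth surfaces:
$$z=\psi_{i}(\theta,t),\qquad
  \psi_{i}\equiv\theta(\kappa+\zeta_{i}) \mod \theta^{3}.$$
As $k+1\leq2$, formula (\ref{zetas}) gives:
$$\psi_{1}-\psi_{2}=\theta^{k+1}\chi(\theta,t),$$
where $\chi(0,t)$ has order $1$ in $t$. The two surfaces are therefore
distinct, and they meet along the two distinct curves $\{\theta=0\}$ and
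$\{\chi=0\}$. Both curves consist of singular points of $\Delta_{2}(Y)$.
\medskip

\textbf{3) The third projection.} Its direction is not contained in the
plane $z=\kappa\theta$, so it maps the surface $z=\psi_{1}$ isomorphically
onto $(K^{2},0)$. By (\ref{crit}), $\Delta_{3}(Y)$ contains two distinct
branches. \hfill $\Box$

\section{The simplest case of the main theorem} \label{simplest}

In this section we construct a counterexample which is a union of nine
smooth hypersurfaces. Take coordinates $(x_{1},y_{1},x_{2},y_{2},Z,T)$ on
$\C^{6}$ and put:
$$f:=Z\,x_{1}y_{1}x_{2}y_{2}\,(x_{1}-Zy_{2}^{2})(y_{1}-Zx_{2}y_{2})
  (x_{2}-y_{1}^{3})(y_{2}-x_{1}y_{1}^{2}).$$
Let $\Phi$ be the automorphism of $(\C^{6},0)$ which multiplies $x_{2}$ by
$$\varphi:=1+TZ$$
and fixes the other coordinates.

\begin{theor} \label{simple}
The germ $V:=\{f\circ\Phi=0\}$ satisfies $\dt(V)=4$ and $\dl(V)=5$.
Moreover, the discriminant of a generic linear projection of $V$ has
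dimensionality type $4$.
\end{theor}

The last statement shows that the wrong value is obtained even if only the
first projection is taken to be linear.
\medskip

\textbf{Proof:} As $f$ does not involve $T$, corollary \ref{cyl} gives
$\dt(V)\leq4$.

Suppose that a germ contains $m\geq2$ smooth hypersurfaces with independent
differentials. Projecting in a general direction the intersections of the
first one with the others, we get $m-1$ such hypersurfaces in the
discriminant. As $V$ contains five coordinate hyperplanes, $\Delta_{3}(V)$
is singular. So $\dt(V)=4$.

Let now $\pi$ be a generic linear projection, with direction
$(\alpha_{1},\beta_{1},\alpha_{2},\beta_{2},\gamma,\delta)$, and let
$Y:=\Delta_{\pi}(V)$. We shall construct degenerating grids on $Y$.
\medskip

\textbf{1) The coordinates.} Define linear coordinates
$(\xi,\eta,\theta,z,t,h)$ by:
$$\begin{array}{lll}
 x_{1}=\alpha_{1}(h+\xi), & x_{2}=\alpha_{2}(h-\theta+\eta), &
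   Z=z+\gamma h,\\
 y_{1}=\beta_{1}h, & y_{2}=\beta_{2}(h-\theta), & T=t+\delta h.
\end{array}$$
Then $\pi$ forgets $h$. Up to a unit, $F:=f\circ\Phi$ is the product of $Z$
and of the eight factors
$$y_{j},\quad x_{j},\quad x_{j}-A_{j},\quad y_{j}-B_{j}\qquad(j=1,2),$$
where:
$$A_{1}=Zy_{2}^{2},\qquad B_{1}=\varphi Zx_{2}y_{2},\qquad
  A_{2}=y_{1}^{3}/\varphi,\qquad B_{2}=x_{1}y_{1}^{2}.$$
The values of $\varphi$ at $h=0$ and at $h=\theta$ are:
$$\varphi_{1}:=1+tz,\qquad
  \varphi_{2}:=1+(t+\delta\theta)(z+\gamma\theta).$$
Fix $\kappa\notin\{0,-\gamma\}$, substitute $z=\theta(\kappa+\zeta)$ and
define the following elements of $\theta^{3}R^{*}$:
$$a_{1}:=\frac{\beta_{2}^{2}}{\alpha_{1}}\,\theta^{2}z,\qquad
  a_{2}:=-\frac{\alpha_{2}\beta_{2}}{\beta_{1}}\,\varphi_{1}\theta^{2}z,
  \qquad
  b_{1}:=\frac{\beta_{1}^{3}}{\alpha_{2}}\,\frac{\theta^{3}}{\varphi_{2}},
  \qquad
  b_{2}:=-\frac{\alpha_{1}\beta_{1}^{2}}{\beta_{2}}\,\theta^{3}.$$

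\textbf{2) They form a grid.} Let $(a,b)$ be one of the four pairs of
definition \ref{defgrid}. Put $S:=R[[U,W]]$ and substitute:
\begin{equation} \label{subs}
  \xi=a+\theta^{3}U,\qquad \eta=b+\theta^{3}W.
\end{equation}
The resulting map $(U,W,\theta,\zeta,t)\mapsto(\xi,\eta,\theta,z,t)$ has
Jacobian $\theta^{7}$.

Suppose first that $h$ is a multiple of $\theta^{3}$. The factor $Z$ and the
four factors with $j=2$ are then products of $\theta$ by units. The four
factors with $j=1$, divided by $\beta_{1},\alpha_{1},\alpha_{1},\beta_{1}$
respectively, are congruent modulo $\theta^{5}$ to:
$$h,\qquad h+\xi,\qquad h+\xi-a_{1},\qquad h+a_{2}.$$
Take a new variable $H$. Put $h=-a_{2}+\theta^{3}H$ if $a=a_{2}$, and
$h=\theta^{3}H$ if $a=0$ or $a=a_{1}$. In each case, two of these four
expressions become $\theta^{3}H$ and $\theta^{3}(H+U)$, and the other two
become products of $\theta^{3}$ by units. So, in $S[[H]]$:
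\begin{equation} \label{fact}
  F=\theta^{17}\,u\,(H-r)(H-r'),
\end{equation}
where $u$ is a unit, $r$ and $r'$ lie in the maximal ideal of $S$, and
$p:=r-r'\equiv U \bmod \theta^{2}$. Over $S/(p)$ the series $F$ has a double
root. By (\ref{crit}), $p$ divides the pull-back to $S$ of the equation of
$Y$.

Suppose next that $h':=h-\theta$ is a multiple of $\theta^{3}$. The factor
$Z$ and the four factors with $j=1$ are now products of $\theta$ by units.
The factors with $j=2$, divided by
$\beta_{2},\alpha_{2},\alpha_{2},\beta_{2}$, are congruent modulo
$\theta^{5}$ to:
$$h',\qquad h'+\eta,\qquad h'+\eta-b_{1},\qquad h'+b_{2}.$$
The same argument gives a factorization (\ref{fact}), hence a second divisor
$p'$ of the pull-back of the equation of $Y$, with
$p'\equiv W \bmod \theta^{2}$.

The elements $p$ and $p'$ are distinct primes, and the system $p=p'=0$ has a
solution with $U,W\in\theta^{2}R$. By lemma \ref{two} and (\ref{subs}), this
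solution is a singular $R$-point of $Y$ with
$(\xi,\eta)\equiv(a,b) \bmod \theta^{5}$.
\medskip

\textbf{3) The grid degenerates.} Put
$\mu:=\alpha_{2}\beta_{2}^{2}/(\alpha_{1}\beta_{1}^{3})$. The slopes are:
\begin{equation} \label{slopes}
  \sigma_{1}=\mu\,(\kappa+\zeta)\,\varphi_{2},\qquad
  \sigma_{2}=\mu\,(\kappa+\zeta)\,\varphi_{1}.
\end{equation}
As $\theta$ divides $z$, we have $\varphi_{1}\equiv\varphi_{2}\equiv1$
modulo $\theta$ and $\varphi_{2}-\varphi_{1}\equiv\gamma\theta t$ modulo
$\theta^{2}$. Therefore $\sigma_{1}(0)=\mu\kappa$,
$(\partial\sigma_{1}/\partial\zeta)(0)=\mu$, and (\ref{degen}) holds with
$k=1$.
\medskip

\textbf{4) Conclusion.} Take a generic or a generic linear sequence of
projections for $Y$, and let $v$ be the direction of the first one. The
value $\kappa:=-v_{\xi}/(\mu v_{\eta})$ is different from $0$ and from
$-\gamma$, so proposition \ref{key} applies and $\Delta_{3}(Y)$ is singular.
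Thus $\dt(Y)=\dl(Y)=4$, and $\dl(V)=5$. \hfill $\Box$

\section{The main results} \label{results}

In this section we state the general results.

\begin{theor} \label{main}
For every $N\geq 6$ there is an algebraic hypersurface germ
$V\subset(\C^{N},0)$ with $\dt(V)=N-2$ and $\dl(V)=N-1$. For $N=6$, one may
choose $V$ with a line as singular locus.
\end{theor}

In the last case, $V$ is the total space of an analytically trivial family
of isolated hypersurface singularities in $\C^{5}$.

\begin{corollary} \label{notinv}
The number $\dl(V)$ is not an analytic invariant of $V$.
\end{corollary}

The next two theorems concern the dimensionality type itself. Recall that a
hypersurface is \textit{Zariski equisingular} along a smooth subvariety, in
the sense of \cite{Z 79}, if its dimensionality type is constant along it.

\begin{theor} \label{lip}
The family of threefolds $Y_{t}\subset(\C^{4},0)$ defined by
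$$\xi\,(\xi-\theta^{2}z)\,(\xi-(2+t)\theta^{2}z)\;
  \eta\,(\eta-\theta^{3})\,(\eta-2\theta^{3})=0$$
is ambient bi-Lipschitz trivial near $t=0$. Its total space $Y$ satisfies
$\dt(Y)=\dl(Y)=4$, so it is not Zariski equisingular along the $t$-axis at
the origin.
\end{theor}

A unitary polynomial is \textit{quasi-ordinary} if its discriminant is the
product of a monomial and a unit. The differences of its roots are then of
the same form, and the monomials which appear are its \textit{characteristic
monomials}.

\begin{theor} \label{qo}
There are two reducible quasi-ordinary hypersurface germs in $(\C^{6},0)$
and a bijection between their roots which preserves the characteristic
monomial of each pair, such that one germ has dimensionality type $5$ and
the other has dimensionality type at most $4$.
\end{theor}

\section{Proof of theorem \ref{main} and of its corollary} \label{pfmain}

We keep the notation of section \ref{simplest}.
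\medskip

\textbf{1) Higher dimensions.} Let $V_{N}\subset(\C^{N},0)$ be defined by
$w_{7}\cdots w_{N}F=0$, where $w_{7},\ldots,w_{N}$ are new coordinates. It
is isomorphic to a cylinder and contains $N-1$ coordinate hyperplanes. As in
the proof of theorem \ref{simple}, we get $\dt(V_{N})=N-2$.

For $N\geq7$, the singular locus of $V_{N}$ contains $V_{N-1}\times\{0\}$. A
generic linear projection restricts to a linear isomorphism on the
hyperplane $\{w_{N}=0\}$. So $\Delta_{1}(V_{N})$ contains a linear copy of
$V_{N-1}$. Consequently $\Delta_{N-2}(V_{N})$ contains the curve
$\Delta_{N-3}(V_{N-1})$ of this copy, which is singular by induction. Thus
$\dl(V_{N})=N-1$.
\medskip

\textbf{2) Isolated singularities.} Let
$$g:=c_{1}x_{1}^{21}+c_{2}y_{1}^{21}+c_{3}x_{2}^{21}+c_{4}y_{2}^{21}
   +c_{5}Z^{21},$$
with general non-zero complex coefficients. By Bertini's theorem, $f+g$ has
an isolated singularity at the origin of $\C^{5}$. Put
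$V:=\{(f+g)\circ\Phi=0\}$. Its singular locus is the $T$-axis. So theorem
\ref{ZH} gives $\dt(V)\geq4$, and corollary \ref{cyl} gives equality.

We claim that the same $a_{1},a_{2},b_{1},b_{2}$ form a grid on the
discriminant of $V$ by $\pi$, provided that $\kappa\notin\{0,-\gamma\}$ and:
\begin{equation} \label{nonvan}
  g(0,0,-\alpha_{2},-\beta_{2},\kappa)\neq0,\qquad
  g(\alpha_{1},\beta_{1},0,0,\kappa+\gamma)\neq0.
\end{equation}
As $c_{5}\neq0$, these conditions exclude finitely many values of $\kappa$.
They hold for the value chosen in step 4 of the proof of theorem
\ref{simple}. So the claim implies $\dl(V)=5$.

Make either of the two substitutions which led to (\ref{fact}). By
(\ref{nonvan}), $g\circ\Phi$ becomes the product of $\theta^{21}$ by a unit.
Hence, up to a unit:
$$\theta^{-17}(f+g)\circ\Phi=(H-r)(H-r')+\theta^{4}u'',\qquad
  u''\in S[[H]]^{*}.$$
The Weierstrass polynomial in $H$ of the right-hand side is congruent to
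$(H-r)(H-r')$ modulo $\theta^{4}$. Write it as
$(H-r)(H-r')+\theta^{4}(\ell H+n)$, with $\ell,n\in S$. Comparing the terms
of order $4$ in $\theta$ at the origin, we find $n(0)=u''(0)\neq0$. Its
discriminant is:
$$(r-r')^{2}-\theta^{4}\bigl(4n+2\ell(r+r')-\theta^{4}\ell^{2}\bigr)
  =(r-r')^{2}-\theta^{4}\nu^{2},$$
for a unit $\nu$ of $S$. So there is a double root over the quotient of $S$
by $r-r'-\theta^{2}\nu$. This element is congruent modulo $\theta^{2}$ to
$U$ for the first substitution and to $W$ for the second one. These are the
only properties of $p$ and $p'$ which were used in step 2 of the proof of
theorem \ref{simple}. The claim follows, and theorem \ref{main} is proved.
\hfill $\Box$
\medskip

\textbf{3) The corollary.} The germ $V$ of theorem \ref{simple} is
isomorphic to $V':=\{f=0\}\subset(\C^{6},0)$, which is invariant under
translations along the $T$-axis. Each of the first four generic linear
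discriminants of $V'$ is invariant under translations along the image of
this axis. The plane curve $\Delta_{4}(V')$ is therefore a line or is empty.
So $\dl(V')\leq4$, whereas $\dl(V)=5$. \hfill $\Box$

\section{Proofs of theorems \ref{lip} and \ref{qo}} \label{pfcompl}

\textbf{Proof of theorem \ref{lip}:} For every $\kappa\neq0$, the series
$$a_{1}=\theta^{2}z,\qquad a_{2}=(2+t)\theta^{2}z,\qquad
  b_{1}=\theta^{3},\qquad b_{2}=2\theta^{3}$$
form a grid on $Y$, since each of the four points lies on two components of
$Y$. Its slopes are $\sigma_{1}=\kappa+\zeta$ and
$\sigma_{2}=(1+t/2)\sigma_{1}$, so it degenerates with $k=0$. Proposition
\ref{key}, applied with $\kappa=-v_{\xi}/v_{\eta}$, gives
$\dt(Y)=\dl(Y)=4$. By theorem \ref{ZH}, the origin is isolated among the
points of type $4$.

Choose a smooth compactly supported function $\rho$ on $\C$ with
$\rho(0)=\rho(1)=0$ and $\rho(2)=1$. Put $L(\xi,m):=m\,\rho(\xi/m)$ for
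$m\neq0$, and $L(\xi,0):=0$. This function is homogeneous of degree one and
smooth outside the origin of $\C^{2}$, hence Lipschitz. So, for small $t$,
the map
$$(\xi,\eta,\theta,z,t)\longmapsto
  \bigl(\xi+t\,L(\xi,\theta^{2}z),\,\eta,\,\theta,\,z,\,t\bigr)$$
is a germ of bi-Lipschitz homeomorphism. It sends $Y_{0}\times\C$ onto $Y$.
\hfill $\Box$
\medskip

\textbf{Proof of theorem \ref{qo}:} Take coordinates
$(X_{1},X_{2},X_{3},X_{4},T,y)$ and put $m:=X_{3}^{2}X_{4}$ and
$m':=X_{3}^{3}$. For $\epsilon\in\{0,1\}$, let $V^{\epsilon}$ be defined by
the unitary polynomial in $y$ with the twelve roots:
$$\begin{array}{lll}
 \lambda m, & (\lambda+X_{1})m, & \lambda\in\{0,\,1,\,2+\epsilon T\},\\
 X_{3}+\lambda m', & X_{3}+(\lambda+X_{2})m', & \lambda\in\{0,\,1,\,2\}.
\end{array}$$
The difference of any two roots is the product of a unit by one of the
monomials $X_{3}$, $m$, $mX_{1}$, $m'$, $m'X_{2}$, and this monomial does
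not depend on $\epsilon$. By corollary \ref{cyl}, $\dt(V^{0})\leq4$.

The singular locus of $V^{1}$ contains the six smooth germs:
$$M_{\lambda}:=\{X_{1}=0,\;y=\lambda m\},\qquad
  M'_{\lambda}:=\{X_{2}=0,\;y=X_{3}+\lambda m'\}.$$
A generic formal projection $\pi$ maps them isomorphically onto smooth
components of $Y:=\Delta_{\pi}(V^{1})$. Let $\xi$ and $\eta$ be equations of
$\pi(M_{0})$ and $\pi(M'_{0})$. The differentials at the origin of
$\xi\circ\pi$ and $\eta\circ\pi$ lie in $\langle dX_{1},dy\rangle$ and in
$\langle dX_{2},d(y-X_{3})\rangle$ respectively, so they are independent. As
the direction of $\pi$ is general, both involve $dy$.

Put $D:=\{\xi=\eta=0\}$, and let $q:D\rightarrow M_{0}$ and
$q':D\rightarrow M'_{0}$ be the two sections of $\pi$. On tangent spaces,
$q'-q=\tau v$, where $v$ is the direction of $\pi$ and $\tau$ is a linear
form. The equations of $M_{0}$ and $M'_{0}$ give:
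$$X_{2}(q)=-\tau v_{2},\qquad X_{3}(q)=\tau(v_{y}-v_{3}),\qquad
  X_{3}(q')=\tau v_{y}.$$
Therefore $(\theta,z,t):=(X_{3},X_{4},T)\circ q$ are coordinates on $D$. We
extend them to the target of $\pi$. The divisor $\{\theta=0\}$ of $D$ is the
image of $M_{0}\cap M'_{0}$, on which $X_{3}$ vanishes. So $X_{3}\circ q'$
is the product of $\theta$ by a unit.

The germ $M_{\lambda}$ is obtained from $M_{0}$ by adding $\lambda m$ to
$y$. Under this displacement, $\xi\circ\pi$ becomes
$\lambda m\,\partial(\xi\circ\pi)/\partial y$ modulo $m^{2}$, and the other
coordinates of the image change by multiples of $m$. In the chart
(\ref{blow}) of $D$, the function $m\circ q$ is divisible by $\theta^{3}$
and the partial derivatives of $m$ at $q$ are divisible by $\theta^{2}$. It
follows that $\pi(M_{\lambda})\cap\{\eta=0\}$ is given by
$\xi\equiv\lambda\,u\,\theta^{2}z \bmod \theta^{5}$, where
$u\in K[[\theta,z,t]]^{*}$ does not depend on $\lambda$. In the same way,
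$\pi(M'_{\lambda})\cap\{\xi=0\}$ is given by
$\eta\equiv\lambda\,u'\theta^{3} \bmod \theta^{5}$, with
$u'\in K[[\theta,z,t]]^{*}$.

These intersections consist of singular points of $Y$. For every
$\kappa\neq0$ we obtain a grid with slopes
$\sigma_{1}=(u/u')(\kappa+\zeta)$ and $\sigma_{2}=(1+t/2)\sigma_{1}$. It
degenerates, and $\sigma_{1}(0)$ takes every non-zero value as $\kappa$
varies. Proposition \ref{key} gives $\dt(Y)=4$, hence $\dt(V^{1})=5$.
\hfill $\Box$

\section{Comparison with the case of surfaces} \label{comp}

Let us compare our examples with the positive results of \cite{BH 80} and
\cite{PP 24}.

For a family of surfaces in $\C^{3}$, the first discriminant is already a
family of plane curves. A grid needs more room. It uses two normal
coordinates $\xi,\eta$, a radial coordinate $\theta$, a coordinate $\zeta$
along which the slopes vary, and a parameter $t$. So grids first appear on
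families of threefolds, as in theorem \ref{lip}. To make a grid depend on
the linearity of a projection, we had to produce it as a discriminant, which
costs one more dimension. Linearity enters in formula (\ref{slopes}). The
same constant $\mu$ appears in both slopes because the tangents to a fibre
at $h=0$ and at $h=\theta$ are parallel to the chord joining these points.

Generic linear projections thus compute the dimensionality type when it is
at most $2$, and can fail for every value at least $4$. We have not decided
the case of type $3$, which our construction does not reach. In all our
counterexamples $\dl>\dt$, and we do not know whether the opposite
inequality can occur. Nor do we know whether the degree of the polynomial
projections needed to compute $\dt$ can be bounded in terms of $N$ alone.

\end{document}
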